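\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[height=8.8in,width=6.45in]{geometry}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\bP{\mathbb{P}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\Res{\mathop{\mathrm{Res}}}
\def\vev#1{\langle#1\rangle}
\numberwithin{equation}{section}

\title{Seiberg-Witten solutions for the massive trifundamental of $\SU(2)^3$ and the three-index antisymmetric tensor of $\SU(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the Seiberg-Witten solutions of the two $\cN{=}2$ gauge theories posed as open problems at the end of Tachikawa's lecture note. The $\SU(2)^3$ theory with a massive trifundamental is solved by a genus-four curve with an involution. The $\SU(7)$ theory with a three-index antisymmetric tensor and up to four flavors is solved by a threefold built from a Hankel determinant. Starting from two standard semiclassical properties, we show that these geometries give the low-energy couplings to all orders in the instanton expansion.
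\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Most four-dimensional $\cN{=}2$ gauge theories have by now been solved in the sense of Seiberg and Witten \cite{SW}. The lecture note \cite{T} explains many of these solutions, and closes with two theories for which none was known. In this paper we solve both.

The first is the $\SU(2)^3$ theory with a full trifundamental hypermultiplet of mass $m$. Its Seiberg-Witten curve and differential are
\begin{equation}\label{curve}
\Sigma:\quad
\left\{\begin{aligned}
&x_1x_2+x_2x_3+x_3x_1+m^2=0,\\
&x_1x_2x_3+\textstyle\sum_{j=1}^3\,(u_jx_j+4q_jx_j^3)=0,
\end{aligned}\right.
\qquad \lambda=x_2\,d\log(x_1+x_2).
\end{equation}
Here $u_j$ are the Coulomb branch parameters and $q_j$ are three independent couplings. The physical cycles are those odd under $x\to-x$.

The second is the $\SU(7)$ theory with a hypermultiplet of mass $m$ in the $\mathbf{35}$. We write
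\begin{equation}\label{gR}
p(x)=x^7+14mx^6+u_2x^5+\cdots+u_7,\qquad x\,p(x)=g(x)^2+R(x),
\end{equation}
with $g$ monic of degree four and $\deg R\le3$. We introduce coordinates $\ell_1,\dots,\ell_4,w$, set $\ell_0=1$, and let $\vev{\sum c_kx^k}=\sum c_k\ell_k$. The solution is the threefold
\begin{equation}\label{threefold}
X:\quad
w^2=\det\begin{pmatrix}1&\ell_1&\ell_2\\ \ell_1&\ell_2&\ell_3\\ \ell_2&\ell_3&\ell_4\end{pmatrix}-4\Lambda^4\ell_1^2,\quad
\vev{g}^2+\vev{R}=0,\qquad
\lambda\propto\frac{d\ell_1d\ell_2d\ell_3}{(\ell_2-\ell_1^2)\,w}.
\end{equation}
Changing the last term of the first equation adds up to four flavors, which includes the conformal case.

The closest earlier results are the following.
\begin{itemize}
\item The massless $\SU(2)^3$ theory was solved by Gaiotto \cite{G} using a genus-two ultraviolet curve, which has no puncture to carry the mass. Descriptions as an $\SO(4)\times\Sp(1)$ theory, by orientifolds \cite{U} or by instanton counting \cite{HKS}, have only two independent couplings.
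\item The three-index tensor of $\SU(6)$ was treated in \cite{TT,HKLY}. The method of \cite{TT} needs the index of the representation to be at most the dual Coxeter number, which excludes $\SU(7)$. An early attempt for this representation is \cite{R}. The recent work \cite{CCZ} concerns two-index tensors.
\item Blowup equations \cite{KKLLS} give instanton corrections order by order when the one-loop coefficient exceeds two, but they do not give a geometry.
\end{itemize}
Both theories are listed as unsolved in the classification \cite{BT}, and we know of no later solution.

The paper is organized as follows.
\begin{itemize}
\item In Sec.~\ref{sec:general}, we show that two semiclassical properties determine the low-energy coupling. We also derive a local test for a geometry to have these properties.
\item In Sec.~\ref{sec:tri}, we apply the test to the curve \eqref{curve}.
\item In Sec.~\ref{sec:su7}, we apply it to the threefold \eqref{threefold} and its version with flavors.
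\end{itemize}

\section*{Assumptions and disclaimer}
Our field-theory input consists of the properties (A) and (B) in Sec.~\ref{sec:AB}. They are the usual assumptions of Seiberg-Witten theory, and we do not derive them from the path integral. The conclusion is that the period matrices equal the low-energy coupling matrices to all instanton orders, up to finite renormalization of the parameters. We use rational homology, so we do not distinguish global forms of the gauge group. We also ignore terms in the prepotential linear in the vevs.

Several ideas are borrowed. That an instanton sum can be fixed by its poles goes back to \cite{Z}, and recursions starting from the one-loop prepotential appear in \cite{EMM,KKLLS}. We found \eqref{curve} by deforming the genus-two Hitchin Hamiltonians of \cite{vGP,GT}. Integrable systems made from sections of a cubic fourfold are due to \cite{DM}, and degenerations to the Hankel cubic were studied in \cite{C}.

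\section{Two properties that fix the low-energy coupling}\label{sec:general}

\subsection{Semiclassical analysis}\label{sec:AB}
Let $a$ be the vev in the Cartan subalgebra, defined through the BPS masses, and let $\cV$ be the vector space of $a$ and the mass parameters. For a root $\alpha$ we call the hyperplane $\alpha(a)=0$ a \emph{wall}. The complement of the walls is $\cV^\circ$. The hypermultiplet masses are linear forms $h=\nu(a)+(\text{mass})$, where $\nu$ is a weight:
\begin{equation}\label{masses}
\begin{aligned}
\SU(2)^3:&\quad m\pm a_1\pm a_2\pm a_3,\\
\SU(7):&\quad m+a_i+a_j+a_k\ \ (i<j<k),\qquad m_f+a_i\ \ (f=1,\dots,N_f).
\end{aligned}
\end{equation}
Each simple factor has an instanton parameter $q_j$. Its dimension is $b=0$ in the first theory and $b=4-N_f$ in the second.

We regard $\tau=\partial^2F/\partial a\,\partial a$ as a quadratic form on the Cartan subalgebra. Its perturbative part is
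\begin{equation}
2\pi i\,\tau_{\rm pert}(v,v)=\sum_j\tr v_j^2\,\log q_j-2\sum_{\alpha>0}\alpha(v)^2\log\alpha(a)+\sum_h\nu(v)^2\log h .
\end{equation}
A light hypermultiplet of an Abelian theory produces only this logarithm, so an instanton term can be singular only where a W-boson is massless. This is the first property.
\begin{itemize}
\item[(A)] $\tau=\tau_{\rm pert}+\sum_{k\neq0}q^k\tau_k$, where each $\tau_k$ is holomorphic on $\cV^\circ$, Weyl covariant, and homogeneous of degree $-b|k|$.
\end{itemize}

Near a generic point of the wall of $\alpha$, all hypermultiplets are heavy. What remains is a pure $\SU(2)$ theory together with neutral vector multiplets. Its scale is
\begin{equation}\label{scale}
\Lambda_\alpha^4=q_1\prod_{\pm,\pm}(m\pm a_2\pm a_3),\qquad
\Lambda_\alpha^4=q\,\frac{\prod_f(m_f+a_1)\prod_{3\le j<k}(m+a_1+a_j+a_k)}{\prod_{j\ge3}(a_1-a_j)^2}
\end{equation}
for the wall $a_1=0$ of $\SU(2)^3$ and the wall $a_1=a_2$ of $\SU(7)$, respectively. Put $z=\alpha(a)/2$, and consider the \emph{slice} of the Coulomb branch on which the components of $a$ orthogonal to $\alpha$ are fixed. Let $z_D=\partial F/\partial z$ and $\tau_\alpha=\tau(\alpha^\vee,\alpha^\vee)=dz_D/dz$. The heavy fields can move the monopole point and the dyon point, but cannot change their monodromies. This is the second property.
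\begin{itemize}
\item[(B)] For small $q$, a circle $|z|=r$ covers twice the boundary of a disc in the slice. In this disc $(dz,dz_D)$ has exactly two singular points, at which it grows at most logarithmically. After shifting $z_D$ by a multiple of $z$, their monodromies are those of the charges $(0,1)$ and $(2,1)$:
\[
M_+=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad M_-=\begin{pmatrix}-1&4\\-1&3\end{pmatrix}.
\]
\end{itemize}
We fix the signs of the $q_j$ so that, in this frame,
\begin{equation}\label{norm}
e^{\pi i\tau_\alpha}=\frac{\Lambda_\alpha^4}{(2z)^4}\bigl(1+O(z^2)+O(q)\bigr).
\end{equation}

\subsection{Sum rules}\label{sec:sum}
In the pure $\SU(2)$ theory with $\Lambda=1$, the modulus $U$ and the period $\varpi=da/dU$ are the following functions of the coupling, see e.g.~\cite{MW}:
\begin{equation}
U(\tau)=\frac{\theta_2^4+\theta_3^4}{\theta_2^2\theta_3^2},\qquad \varpi(\tau)=\frac12\theta_2\theta_3 .
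\end{equation}
Under $M_\pm$, $U$ is invariant and $(\varpi,\tau\varpi)$ transforms as $(dz,dz_D)$ does. Since $\Im\tau_\alpha>0$, the function $U(\tau_\alpha)$ and the one-form $dz/\varpi(\tau_\alpha)$ are single-valued and holomorphic on the disc minus two points.

They are also holomorphic at these two points. At the monopole point, $dz_D$ is single-valued with at most logarithmic growth, so it is holomorphic. The function $e^{-2\pi i/\tau_\alpha}$ is single-valued, bounded and winds once, so it is holomorphic and vanishes there. Both $U$ and $\tau\varpi$ are holomorphic in this variable, with $U=2$ and $\tau\varpi\ne0$ at the origin. The dyon point works in the same way, with $U=-2$. Cauchy's theorem then gives
\begin{equation}\label{sumrule}
\oint_{|z|=r}\frac{U(\tau_\alpha)^k}{\varpi(\tau_\alpha)}\,dz=0,\qquad k=0,1,2,\dots .
\end{equation}
The contour lies in the weakly-coupled region, where we can use (A) and the expansion
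\begin{equation}\label{expand}
U^k/\varpi\ \propto\ e^{-(2k+1)\pi i\tau/4}\bigl(1+(20k-2)e^{\pi i\tau}+\cdots\bigr).
\end{equation}

\subsection{Uniqueness}\label{sec:unique}
Suppose two prepotentials satisfy (A), (B) and \eqref{norm}. Let $\delta\tau$ be the difference of their couplings at the lowest order in $q$ where they differ. We write $e^{\pi i\tau_\alpha}=q_j\zeta^{-4}(1+O(q))$, where $\zeta\propto z+O(z^3)$ is an odd local coordinate common to both. Subtracting the two sets of sum rules gives
\begin{equation}
\oint\zeta^{2k+1}\,\delta\tau_\alpha\,dz=0,\qquad k\ge0 .
\end{equation}
By the Weyl symmetry $\delta\tau_\alpha\,dz/d\zeta$ is even in $\zeta$, so all its negative Laurent coefficients vanish. Thus $\delta\tau_\alpha$ is holomorphic at $z=0$.

Integrating twice in $z$, we find that $\delta F$ is a holomorphic function plus $c_0+c_1z$, with $c_{0,1}$ holomorphic in the other variables. The whole matrix $\delta\tau$ is therefore holomorphic at a generic point of every wall, and hence on all of $\cV$ by Hartogs' theorem.

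If $b>0$, $\delta\tau$ has negative degree and vanishes. If $b=0$, it is a Weyl-invariant constant $\sum_jc_j\tr v_j^2$, which is removed by $q_j\to q_je^{2\pi ic_j(q)}$. We then repeat the argument at the next order. We conclude that \emph{(A), (B) and \eqref{norm} determine $\tau$ to all orders, up to a redefinition of the marginal couplings.}

\subsection{A local test}\label{sec:test}
It is hard to check (A) directly for a given geometry, because it involves the B-periods. We now show that positivity makes this unnecessary.

Take an algebraic family whose period matrix $\tau$ is defined outside a discriminant $\Delta$, and assume the following.
\begin{itemize}
\item[(i)] $\tau$ is a Hessian in the A-periods $a$, and $\Im\tau>0$. On a neighborhood $N$ of $\cV^\circ\times\{q=0\}$, the A-cycles are single-valued and $(a,\text{masses},q)$ are holomorphic coordinates, compatibly with the Weyl group and with dimensional analysis. Near a generic point of $\cV^\circ$, $\Delta$ is just $\prod q_j=0$.
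\item[(ii)] Property (B) holds. The slice has a coordinate $u$ which reduces to $z^2$ at $q=0$, and the two singular points satisfy $u_+-u_-\simeq4\Lambda_\alpha^2$ as $q\to0$. The cycle $\delta_+$ with period $z_D$ lies in a monodromy-invariant lattice on which the Dirac pairing is integral.
\end{itemize}
We claim that \emph{(A) and \eqref{norm} then hold, after a finite renormalization of the masses and a suitable choice of B-cycles.} The derivation has four steps.

\subsubsection{The singularities are logarithmic}
A monodromy in $N\setminus\Delta$ fixes the A-cycles, so it shifts $\tau$ by a rational matrix with bounded denominator. The shift of $\tau_\alpha$ is the pairing of $\delta_+$ with its image, which is an integer. Hence $E_v=e^{2\pi i\tau(v,v)}$ is single-valued for $v$ in some lattice of full rank, and so is $E_\alpha=e^{2\pi i\tau_\alpha}$. These functions have modulus less than one, so they extend holomorphically to $N$. Locally, therefore,
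\begin{equation}\label{logs}
2\pi i\,\tau=\sum_IS_I\log f_I+\text{holomorphic},
\end{equation}
where $f_I=0$ are the branches of $\Delta$ and the $S_I$ are constant positive semidefinite forms.

Since $\partial_k\tau_{il}$ is totally symmetric, we have $S_{il}\partial_kf=S_{kl}\partial_if$ on each branch. A branch with $S\ne0$ is thus of one of two types. Either it is invariant under all translations of $a$, or $S$ has rank one and the branch is invariant under translations by $\ker S$.

Let $\tau^0$ be the value of $\tau$ at $q=0$ after removing the terms $\log q_j$. We write $E_\alpha=q^d(E^0_\alpha+O(q))$ with $E_\alpha^0=e^{2\pi i\tau^0_\alpha}$. As $\tau^0$ is also a Hessian with logarithmic singularities, the same dichotomy applies to its singular divisors.

\subsubsection{Behavior at a wall}
Along the boundary of the disc the monodromy is $M_+M_-$, which sends $\tau_\alpha\to\tau_\alpha-4$. So $E_\alpha^0$ has winding number $-4$ in $u$. It is then unbounded near $u=0$, which forces $d\ne0$.

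The function $\Psi=q^{d/4}U(\tau_\alpha)$ is holomorphic on the disc by Sec.~\ref{sec:sum}. On the boundary it tends to $\Psi_0=\frac14(E^0_\alpha)^{-1/4}$ as $q\to0$. By the maximum principle it converges on the whole disc, and the limit $\Psi_0$ has exactly one zero. This zero is at $u=0$, because $E^0_\alpha$ is finite elsewhere.

Now $\Psi(u_+)-\Psi(u_-)=\pm4q^{d/4}$, so (ii) gives $q^{d/4}\simeq\pm\Psi_0'(0)\Lambda_\alpha^2$. Substituting into $e^{\pi i\tau_\alpha}\simeq1/(16U^2)$, we obtain \eqref{norm}.

In particular, the $\log q_j$ terms agree with $\tau_{\rm pert}$ on all coroots. For $\SU(7)$ these values determine a quadratic form. For $\SU(2)^3$ the off-diagonal entries vanish by semidefiniteness.

\subsubsection{The one-loop term}
We integrate \eqref{norm} twice in $z$, as in Sec.~\ref{sec:unique}. This shows that $2\pi i\tau^0+2\beta\otimes\beta\log\beta(a)$ is holomorphic at a generic point of the wall of $\beta$. Therefore
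\begin{equation}
\tilde E_\alpha=E_\alpha^0\prod_{\beta>0}\beta(a)^{2\beta(\alpha^\vee)^2}
\end{equation}
is entire and homogeneous, hence a polynomial, and it does not vanish identically on any wall. By \eqref{norm}, its restriction to the wall of $\alpha$ is $\prod_{\nu(\alpha^\vee)=1}h^2$.

Let $H$ be an irreducible singular divisor of $\tau^0$ other than a wall, with coefficient $S\ne0$. Choose $\alpha$ with $S(\alpha^\vee,\alpha^\vee)\ne0$. Then $H$ is a component of $\tilde E_\alpha=0$, so it contains a subspace $L=\{\alpha=h=0\}$ with $\nu(\alpha^\vee)=1$. It is also invariant under translations by a subspace $K$ of the Cartan subalgebra of codimension at most one. Since $\alpha$ and $\nu$ are linearly independent, $K$ must be proper and $H=L+K$ is a hyperplane.

The linear form defining $H$ thus has the following property. If it is nonzero on $\alpha^\vee$, its restriction to the wall of $\alpha$ is proportional to one of the masses in the numerator of \eqref{scale}. Let us list such forms.
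\begin{itemize}
\item For $\SU(2)^3$, write the form as $c_0m+\sum c_ia_i$, with say $c_1\ne0$. The wall $a_1=0$ gives $(c_0,c_2,c_3)\propto(1,\pm1,\pm1)$. The wall $a_2=0$ then gives $c_1=\pm c_0$.
\item For $\SU(7)$, use the independent coordinates $\xi_i=a_i-2m$ and $\tilde m_f=m_f+2m$. The masses \eqref{masses} become
\begin{equation}\label{ximass}
\xi_i+\tilde m_f,\qquad \tfrac12(\xi_i+\xi_j+\xi_k-\text{the other four}).
\end{equation}
Let $c_i$ be the coefficient of $\xi_i$, with say $c_1\ne c_2$. If the form involves some $\tilde m_f$, the wall $\xi_1=\xi_2$ gives $c_3=\cdots=c_7=0$. Taking $c_1\ne0$, the wall $\xi_1=\xi_3$ then gives $c_2=0$. If it involves no $\tilde m_f$, then $c_1+c_2=0$ and $(c_3,\dots,c_7)=(1,1,-1,-1,-1)$ up to order and scale. The wall $\xi_3=\xi_7$ then gives $c_1=\pm1$.
\end{itemize}
In both cases $H$ is one of the hyperplanes $h=0$, with $S=k\,\nu\otimes\nu$. The number $k$ is constant on each Weyl orbit, and the restriction of $\tilde E_\alpha$ to the wall shows that $k=1$ for every orbit.

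It follows that $\tau^0$ differs from the one-loop coupling by an entire function of degree zero, which is a constant. By \eqref{norm} its values on coroots are rational. For $\SU(7)$ it is therefore rational. For $\SU(2)^3$ its off-diagonal entries are rational too, since a Weyl reflection reverses their signs and can only change the choice of B-cycles. We absorb this constant into the B-cycles.

\subsubsection{The physical masses}\label{sec:phys}
Fix a weight $\nu$ and a root $\alpha$ with $\nu(\alpha^\vee)=1$. The branches in \eqref{logs} which approach the hyperplanes $h=0$ parallel to $\ker\nu$ are invariant under $\ker\nu$. By the Weierstrass preparation theorem, their total contribution to $E_\alpha$ is a monic polynomial in $\nu(a)$. Its coefficients are holomorphic in the masses and $q$, and depend only on the Weyl orbit of $\nu$.

We define the physical masses to be minus the roots of these polynomials. On the symmetric functions of the masses, through which our families depend on them, this is a holomorphic redefinition equal to the identity at $q=0$. With the physical masses in $\tau_{\rm pert}$, all the logarithms cancel in $\tau-\tau_{\rm pert}$. The difference is holomorphic on $N$ and vanishes at $q=0$. This is (A), and we also learn that the instanton series converges.

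\section{$\SU(2)^3$ theory with a massive trifundamental}\label{sec:tri}

\subsection{The curve}
The closure of \eqref{curve} in $\bP^3$ is the intersection of a quadric and a cubic, so it has genus four. Call the cubic $W$, and let $w=(x_1+x_3)\partial_3W-(x_1+x_2)\partial_2W$. The holomorphic one-forms are $dx_1/w$ and $x_jdx_1/w$. The first is even and the other three are odd under $\iota:x\to-x$.

On the quadric we have $d\lambda=dx_2\wedge dx_1/(x_1+x_2)$. At fixed $x_1$ we have $\partial x_2/\partial u_j=x_j(x_1+x_2)/w$. Hence
\begin{equation}
\frac{\partial\lambda}{\partial u_j}=\frac{x_j\,dx_1}{w}+\text{exact}.
\end{equation}
We take $a_i$ and $a_D^i$ to be the periods of $\lambda/2\pi i$ on odd cycles, and the Dirac pairing to be half the intersection number. Riemann's bilinear relations show that $\tau=\partial a_D/\partial a$ is symmetric with positive imaginary part.

The differential is cyclically symmetric up to a harmless shift. Using $(x_1+x_2)(x_2+x_3)=x_2^2-m^2$, we find
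\begin{equation}
\lambda-x_3\,d\log(x_2+x_3)=d(x_2-x_3)+m\,d\log\frac{x_2-m}{x_2+m}.
\end{equation}
The residues of $\lambda$ at $x_1+x_2=0$ are $\pm m$. It has no residues at infinity, because those points are fixed by $\iota$ and $\lambda$ is odd.

\subsection{Weak-coupling limit}
Let $P_i$ be the point at infinity on the $x_i$ axis. Near $P_1$ we use $x_0=1/x_1$, $T=x_0^2$ and $y=x_2/x_1$. The quadric gives $x_3/x_1=-(y+m^2T)/(1+y)$, and the cubic becomes
\begin{equation}\label{local1}
Y^2=\tfrac14D\,T^2+u_1T+4q_1+\cdots,
\end{equation}
where
\begin{equation}
Y=y-\tfrac12(u_2-u_3-m^2)T,\qquad D=(u_2-u_3-m^2)^2-4u_3m^2=\prod_{\pm,\pm}(m\pm\sqrt{u_2}\pm\sqrt{u_3}).
\end{equation}
The dots are at least cubic in $(Y,T)$ and independent of $u_1,q_1$. So at $q_1=0$ the point $P_1$ is a node when $u_1\ne0$, and a tacnode at a generic point of $u_1=0$. The node is smoothed by $q_1$.

There are no singularities other than the $P_i$ in these two situations. At $q=0$, put $y_\pm=x_1+x_{2,3}$. The curve is then
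\begin{equation}
y_+y_-=x_1^2-m^2,\qquad (x_1^2-u_2)y_++(x_1^2-u_3)y_-=x_1(2x_1^2+u_1-u_2-u_3-m^2),
\end{equation}
and $w=(x_1^2-u_2)y_+-(x_1^2-u_3)y_-$. It is therefore birational to
\begin{equation}\label{K}
w^2=4u_1x_1^4+Kx_1^2+4u_2u_3m^2,\qquad K=2\bigl(m^4+\textstyle\sum u_i^2\bigr)-\sigma^2,\quad \sigma=m^2+\sum u_i .
\end{equation}
This has genus one in general and genus zero at $u_1=0$. Three nodes in the first case, and two nodes and a tacnode in the second, exhaust the arithmetic genus four.

For any $u_1\ne0$, we let $A_1$ be a large circle in $x_1$ on the sheet $x_2\simeq\sqrt{u_1}$. It is the vanishing cycle of $P_1$, and it is odd because $\iota$ exchanges the two sheets. Its period is
\begin{equation}
a_1=\frac1{2\pi i}\oint_{A_1}\lambda=\sqrt{u_1}+O(q).
\end{equation}
This is holomorphic in $(\sqrt{u_1},u_2,u_3,m^2,q)$ and odd in $\sqrt{u_1}$. We define $a_2$ and $a_3$ by cyclic permutation. This establishes (i).

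\subsection{The monodromies}
The periods $a_2$ and $a_3$ are holomorphic across $u_1=0$, so $u=u_1$ is a coordinate on the slice. The right hand side of \eqref{local1} has the critical value $4q_1-u_1^2/D+O(u_1^3)$. For $q_1\neq0$ there are thus exactly two singular fibers in the disc, at
\begin{equation}
u_\pm\simeq\pm2\sqrt{q_1D}\simeq\pm2\Lambda_\alpha^2 .
\end{equation}
Each has two nodes, with vanishing cycles $\gamma_\pm$ and $\iota\gamma_\pm$. On odd cycles, the Picard-Lefschetz formula gives the monodromy of a single hypermultiplet of charge $\delta_\pm=\gamma_\pm-\iota\gamma_\pm$.

To identify these charges, put $Y'=x_0Y$. This maps \eqref{local1} two-to-one onto
\begin{equation}
Y'^2=T\bigl(\tfrac14DT^2+u_1T+4q_1\bigr),
\end{equation}
which is the curve of the pure $\SU(2)$ theory. The cycles $A_1$ and $\delta_\pm$ go to twice its A-cycle and twice its two vanishing cycles. Also, $A_1$ meets $\gamma_+$ once, so its Dirac pairing with $\delta_+$ is one. The charges are therefore $(0,1)$ and $(2,1)$.

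Finally, half the intersection number is integral on classes of the form $\gamma-\iota\gamma$. This establishes (ii), and by Sec.~\ref{sec:general} the curve \eqref{curve} solves the theory.

The mass is not renormalized. Indeed, the monodromy around $\nu(a)+m_{\rm phys}=0$ shifts $a_D$ by $(\nu(a)+m_{\rm phys})\nu$. This shift is a combination of the A-periods and the residues $\pm m$ with constant rational coefficients. So $m_{\rm phys}/m$ is independent of $q$, and equals one.

\subsection{Some notable features}
\paragraph{Massless limit.} At $m=0$ the quadric is a cone, parameterized by $x=t\,(1-s,\,s,\,s^2-s)$. Up to an exact form we can replace $\lambda$ by $-t\,ds$, and the curve becomes
\begin{equation}
\lambda^2=-\frac{u_1(1-s)+u_2s-u_3s(1-s)}{f(s)}\,ds^2,
\end{equation}
where $f=-s^2(1-s)^2+4q_1(1-s)^3+4q_2s^3-4q_3s^3(1-s)^3$. The right hand side is the general holomorphic quadratic differential on the genus-two curve $C:y^2=f(s)$. We recover the solution of \cite{G}.

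\paragraph{S-duality.} The group $\SO(3,\mathbb{C})$ preserves the quadric and $d\lambda$, and acts on $s$ by M\"obius transformations. The sextic $f$ determines the cubic part of $W$ up to a multiple of $x_1x_2+x_2x_3+x_3x_1$, which only shifts the $u_j$ by multiples of $m^2$. The scale of $f$ can also be absorbed into the $u_j$. The massive family therefore depends only on the complex structure of $C$.

Granting Gaiotto's duality, the same curve then solves the $\SO(3)\times\SU(2)\times\SO(3)$ theory with a massive doublet, which arises from the other maximal degeneration of $C$. That theory was also left open in \cite{BT}.

\paragraph{Instanton corrections.} Let $G$ be the $q_1$-independent part of $2\pi iF$, without the one-loop term of the first vector multiplet. Inserting \eqref{expand} into \eqref{sumrule}, we find that the part of $2\pi iF$ linear in $q_1$ has the polar part
\begin{equation}
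\frac{q_1}{2a_1^2}\exp\Bigl(\frac12\frac{\partial^2G}{\partial a_1^2}\Bigr)\Big|_{a_1=0}.
\end{equation}
We iterate this over the three factors. With $K$ and $\sigma$ as in \eqref{K} at $u_i=a_i^2$, we have $\partial K/\partial u_1=-2\sigma$ at $u_1=0$. In a suitable scheme we obtain
\begin{equation}
2\pi iF_{\rm inst}=K\sum_i\frac{q_i}{2a_i^2}-K\sigma\sum_{i<j}\frac{q_iq_j}{2a_i^2a_j^2}+K(4\sigma^2-K)\frac{q_1q_2q_3}{4a_1^2a_2^2a_3^2}+O(q_i^2).
\end{equation}

\section{$\SU(7)$ theory with a three-index antisymmetric tensor}\label{sec:su7}

\subsection{The threefold}
We write $p(x)=\prod_{i=1}^7(x-\xi_i)$ and $P(x)=xp(x)$. Classically $\xi_i=a_i-2m$. By \eqref{ximass}, a component of the $\mathbf{35}$ is massless precisely when the eight roots of $P$ split into two quadruples with equal sums. This is the motivation for \eqref{gR}.

To include $N_f\le4$ flavors, we let $\mu(x)=\prod_f(x+\tilde m_f)=\sum\mu_kx^k$ and
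\begin{equation}
Q=\mu_0\ell_1^2+\mu_1\ell_1\ell_2+\mu_2\ell_2^2+\mu_3\ell_1\ell_2^2+\mu_4\ell_2^3 .
\end{equation}
Denote the determinant in \eqref{threefold} by $J$. The threefold is
\begin{equation}\label{general}
X:\qquad w^2=J-4qQ,\qquad W:=\vev g^2+\vev R=0,
\end{equation}
with $\lambda$ as in \eqref{threefold}. The dimensions are $[\ell_k]=k$, $[w]=3$, $[q]=4-N_f$ and $[\lambda]=1$.

Before imposing $W=0$ we have $d\lambda\propto d^4\ell/w^3$, since $\partial J/\partial\ell_4=\ell_2-\ell_1^2$. Up to a constant factor and exact forms, the derivatives of $\lambda$ are then
\begin{equation}\label{eta}
\eta_k=\Res_{W=0}\ \frac{\partial\log W}{\partial u_k}\,\frac{d^4\ell}{w^3},\qquad k=2,\dots,7 .
\end{equation}
We define $\partial a/\partial u_k$ and $\partial a_D/\partial u_k$ as their periods.

It is useful to have coordinates adapted to the curve $\ell_k=x^k$. Denoting the argument of polynomials inside $\vev{\ }$ by $y$, we set
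\begin{equation}
x=\ell_1,\qquad n_1=\vev{(y-x)^2},\qquad n_2=\vev{(y-x)^3},\qquad n_3=\vev{(y-x)^4}-n_1^2 .
\end{equation}
The polynomial $\phi(y)=P(y)-(g(y)-g(x))^2=\sum\phi_k(y-x)^k$ has degree at most four, and $W=\vev\phi+(\vev g-g(x))^2$. Therefore
\begin{equation}\label{JW}
J=n_1n_3-n_2^2,\qquad W=P(x)+\phi_2n_1+\phi_3n_2+\phi_4n_3+O(n^2).
\end{equation}

\subsection{Singular points}\label{sec:sing}
We restore $\ell_0$ to make $J$ and $Q$ homogeneous cubics, and solve $W=0$ by
\begin{equation}
\vev1=s_0^2,\qquad\vev g=s_0s_1,\qquad\vev R=-s_1^2 .
\end{equation}
When $\deg R=3$, this expresses $\ell_0,\ell_3,\ell_4$ in terms of $(s_0,s_1,\ell_1,\ell_2)$. Then $X$ is the chart $s_0=1$ of a sextic in $\bP(1,1,2,2,3)$, which we also call $X$.

Let us find the singular points of its affine cone at $q=0$, other than the vertex. We assume that $\deg R=3$, that $J$ has three distinct zeros on the line $s_0=s_1=0$, and that no component of the $\mathbf{35}$ is massless. These conditions hold at a generic point of $\cV$ and at a generic point of a wall. For the first two, it suffices to test the example $g=x^4+x$, $R=x^3$, for which $P$ has a double root and $J=\ell_1^3-\ell_2^3$ on the line. Both conditions are invariant under translations of $x$, so we can move a simple root to the origin.

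At a singular point the Hankel matrix has rank one or two. Rank one means $\ell_k\propto x^k$ or $\ell\propto(0,0,0,0,1)$. The latter is not on $X$, and the former is on $X$ when $P(x)=0$. By \eqref{JW}, a simple root of $P$ gives a node.

For rank two, the kernel is a polynomial $e(y)$ of degree at most two, and $dJ\propto d\vev{e^2}$. The point is singular when $e^2=c_0+c_1g+c_2R$ and the gradient of $c_0s_0^2+c_1s_0s_1-c_2s_1^2$ vanishes. There are three cases.
\begin{itemize}
\item If $s_0=s_1=0$, then $J$ has a multiple zero on the line, which we excluded.
\item If $s_0=1$, then $e^2\propto P-(g-s_1)^2$. So $P$ is a product of two quartics with equal cubic coefficients. This is a massless component of the $\mathbf{35}$, which we excluded.
\item If $s_0=0$ and $s_1=1$, then $e$ is constant and $\ell_0=\ell_1=\ell_2=0$. Here $\ell_3\ne0$, and $J\simeq-s_0^2\ell_3^2+2\ell_1\ell_2\ell_3-\ell_1^2\ell_4$ is nondegenerate in $(s_0,\ell_1,\ell_2)$. This is a node at infinity.
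\end{itemize}

The cubic $Q$ vanishes to at least second order at the node at infinity and at the node $x=0$. These two nodes persist for $q\ne0$. The nodes at $x=\xi_i$ are generically smoothed, since $Q=\xi_i^2\mu(\xi_i)$ there.

\subsection{Infrared gauge coupling matrix}
We first record a local integral. On the vanishing cycle of $w^2=n_1n_3-n_2^2-4t$,
\begin{equation}\label{mean}
\oint f(n)\frac{d^3n}{w^3}\ \propto\ \sum_{k\ge0}\frac{t^k}{(k!)^2}\,\Box^kf(0),\qquad\Box=4\partial_1\partial_3-\partial_2^2,
\end{equation}
with a nonzero numerical coefficient. To see this, we diagonalize the quadratic form, so that we integrate over a ball of radius $2\sqrt t$. The angular average of $f$ is $\sum r^{2k}\Box^kf(0)/(2k+1)!$, and the radial integral is proportional to the beta function $B(k+\frac32,-\frac12)$.

For a quasi-smooth hypersurface of degree $d$ in a weighted $\bP^4$ with total weight $s$, the residue map identifies $H^{3-k,k}$ with the part of the Jacobian ring of degree $(k+1)d-s$ \cite{St}. For a general sextic in $\bP(1,1,2,2,3)$, this gives $H^{3,0}=0$. The space $H^{2,1}$ has dimension eight, and consists of the forms
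\begin{equation}\label{21}
A(s_0,s_1,\ell_1,\ell_2)\,\frac{ds_1d\ell_1d\ell_2}{w^3}\Big|_{s_0=1},\qquad\deg A=3 .
\end{equation}

Now let this sextic degenerate to $X$ with its two nodes. The periods of \eqref{21} grow at most logarithmically. By \eqref{mean}, the period on each vanishing cycle tends to a nonzero multiple of the value of $A$ at the node. The choices $A=s_0^3$ and $A=s_1^3$ show that the two vanishing cycles are independent.

The weight-three part of the limiting mixed Hodge structure \cite{Sch} is $H^3$ of the resolution $\tilde X$. It is therefore a polarized Hodge structure of rank $16-4=12$, and its $H^{2,1}$ consists of the forms \eqref{21} with $A$ vanishing at both nodes.

The forms \eqref{eta} are of this type, with
\begin{equation}
A\propto2s_1\vev{\partial g/\partial u_k}+s_0\vev{\partial R/\partial u_k}.
\end{equation}
This vanishes at the node at infinity because $\deg\partial g/\partial u_k\le2$. At the node $x=0$ it equals $\partial P(0)/\partial u_k=0$.

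Every class in $H_3(\tilde X)$ has a representative in the affine part of $X$ with $w\ne0$. Indeed, an obstruction would come from $H^1$ of the removed divisors. The exceptional divisors are rational, and so is $s_0=0$, which is birational to a nodal cubic surface. The divisor $w=0$ can only contribute classes even under $w\to-w$, while $H^3$ is odd.

Since $\sum_k(\partial\log W/\partial u_k)\,du_k$ is closed, the periods of the $\eta_k$ can now be integrated to functions $a$ and $a_D$. We will see next that the $\eta_k$ form a basis of $H^{2,1}$. The Hodge-Riemann relations then show that $\tau=\partial a_D/\partial a$ is symmetric with positive imaginary part.

\subsection{Weak-coupling limit}
We need the A-periods on all of $\cV^\circ$, including the points where some $\xi_i$ vanishes. For this purpose we blow up the node $x=0$ by setting $n=xn'$ and $w=xw'$.

All of $\ell_1,\dots,\ell_4$ become divisible by $x$. So $W'=W/x$ is a polynomial, equal to $p(x)$ at $n'=0$, and $Q/x^2=\mu(x)+n_1'\tilde\mu(x,n_1')$ for a polynomial $\tilde\mu$. After absorbing $-4q\tilde\mu$ into $n_3'$, we have
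\begin{equation}
w'^2=n_1'n_3'-n_2'^2-4q\mu(x),\qquad W'=p(x)+O(n')+O(q),\qquad\frac{d^4\ell}{w^3}=\frac{dx\,d^3n'}{w'^3}.
\end{equation}
Near any simple root $\xi_i$ of $p$, the equation $W'=0$ is a graph over $n'$. On it $w'^2$ has a single Morse point, whose vanishing cycle we call $A_i$. It is single-valued.

Consider the function
\begin{equation}\label{Aperiod}
\hat\xi_i=\xi_i-\oint_{\xi_i}\frac{dx}{2\pi i}\sum_{k\ge0}\frac{(q\mu(x))^k}{(k!)^2}\,\Box^k\log\frac{W'}{p}\bigg|_{n'=0},
\end{equation}
where $\Box$ acts on $n'$. By \eqref{mean}, $\partial\hat\xi_i/\partial u_k$ is the period of $\eta_k$ on $A_i$, up to a fixed normalization. The function $\hat\xi_i=\xi_i+O(q)$ is holomorphic for small $q$ wherever $\xi_i$ is a simple root of $p$.

The seven disjoint spheres $A_i$ span an isotropic subspace of a twelve-dimensional space, so they obey a linear relation. At $q=0$ their periods $\partial\xi_i/\partial u_k$ form a matrix of rank six, whose only relation is that the sum over $i$ vanishes. Hence $\sum A_i=0$, the $A_i$ span a Lagrangian subspace, and the $\eta_k$ are independent. We put $a_i=\hat\xi_i-\frac17\sum_j\hat\xi_j$. Together with Sec.~\ref{sec:sing}, this establishes (i).

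\subsection{The monodromies}
Take a generic point of the wall $\xi_1=\xi_2=\xi$. The periods $a_3,\dots,a_7$ are holomorphic there, and $u=(\xi_1-\xi_2)^2/4$ is a coordinate on the slice. By Sec.~\ref{sec:sing}, a new singularity for $q\ne0$ can only appear near $x=\xi$, $n=0$.

Let us evaluate $D=4\phi_2\phi_4-\phi_3^2$ at this point. We write $P=(y-\xi)^2P_6$. Then $\phi/(y-\xi)^2=P_6-g_3^2$, where $g_3$ is the unique monic cubic for which this difference is at most quadratic. So $-D$ is the discriminant of that quadratic, and it is a polynomial of degree ten in the roots $0,\xi_3,\dots,\xi_7$ of $P_6$.

Suppose $P_6=c\,c'$, where $c$ and $c'$ are monic cubics with equal sums of roots. Then $g_3=(c+c')/2$ and the quadratic is $-(c-c')^2/4$, so $D$ vanishes. There are ten such splittings, and therefore
\begin{equation}\label{D}
D=\prod_{3\le j<k}\tfrac12(\xi_j+\xi_k-\text{the other three})=\prod_{3\le j<k}(m+a_1+a_j+a_k).
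\end{equation}
The normalization is fixed by $P_6=y^6-y$, for which both sides equal $-1$.

As $D\ne0$, the restriction of $J-4qQ$ to $W=0$ at fixed $x$ has a nondegenerate critical point. Using \eqref{JW} and the Morse lemma, the threefold is locally $w^2+w_1^2+w_2^2=\Phi(x)$, where the critical value is
\begin{equation}
\Phi(x)=\frac{P(x)^2}{D(x)}\bigl(1+O(P)\bigr)-4q\bigl(x^2\mu(x)+O(P,q)\bigr).
\end{equation}
At a singular point, $\Phi=0$ makes $P$ of order $\sqrt q$, and $\Phi'=0$ then gives $P'=O(\sqrt q)$. So $u=O(\sqrt q)$, and we only need the leading terms.

We center $x$ at $(\xi_1+\xi_2)/2$ and use $P_6(\xi)=\xi\prod_{j\ge3}(\xi-\xi_j)$. The result is
\begin{equation}
\Phi\ \propto\ (x^2-u)^2-\frac{4q\,\mu(\xi)D}{\prod_{j\ge3}(\xi-\xi_j)^2}=(x^2-u)^2-4\Lambda_\alpha^4,
\end{equation}
with exactly the scale \eqref{scale}.

Up to two extra squares, which do not affect the Picard-Lefschetz transformations, this is the hyperelliptic curve of the pure $\SU(2)$ theory \cite{KLYT,AF}. It has two singular fibers, at $u_\pm\simeq\pm2\Lambda_\alpha^2$. The cycles $A_1$ and $A_2$ surround its two cuts. The vanishing cycle $\delta_+$ meets them with opposite signs and does not meet the other $A_j$, and $\delta_-=\delta_++A_1-A_2$.

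Since $z=(a_1-a_2)/2$, the charges are $(0,1)$ and $(2,1)$. The sphere $\delta_+$ is an integral class on $\tilde X$. This establishes (ii), and by Sec.~\ref{sec:general} the threefold \eqref{general} solves the theory.

For $N_f\le3$ no redefinition of $q=\Lambda^{4-N_f}$ is needed. For $N_f=0$ the mass is not renormalized either, since the corrections in Sec.~\ref{sec:phys} would be holomorphic functions of $m$ of negative degree.

\section{Conclusions and further directions}
We solved the $\SU(2)^3$ theory with a massive trifundamental for arbitrary couplings, and the $\SU(7)$ theory with a $\mathbf{35}$ and up to four flavors. In both cases the derivation needed only the positivity of $\Im\tau$, the A-periods, and a local computation at one wall.

Several questions remain.
\begin{itemize}
\item We have not solved the $\SU(8)$ theory with a $\mathbf{56}$ or the $\SO(14)$ theory with a $\mathbf{64}$, which are also listed as open in \cite{BT}. The test of Sec.~\ref{sec:test} should be adaptable to them once a candidate is found.
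\item The strong-coupling limits of the conformal $\SU(7)$ theory can now be studied using \eqref{general}. They may reveal its S-dual descriptions.
\item We do not know a string theory construction of either geometry.
\end{itemize}

\end{document}
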